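\documentclass[12pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\zxz}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Subconvexity for triple product L-functions]{A short proof of the subconvexity bound for triple product L-functions in level aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hu's level aspect subconvexity bound for triple product L-functions over a number field, with arbitrary ramification, central characters and local signs. The local integrals at places of high level are evaluated without distinguishing types of representations, from the fact that a newform has trace zero to lower level. The saving in the exponent improves from $1/12$ to any number below $25/192$.
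\end{abstract}
\maketitle

\section{Introduction}

Throughout, $\F$ is a number field and $\pi_1,\pi_2,\pi_3$ are unitary cuspidal automorphic representations of $\GL_2$ over $\F$ whose central characters satisfy
\begin{equation}\label{central}
\omega_1\omega_2\omega_3=1.
\end{equation}
Put $\Pi=\pi_1\otimes\pi_2\otimes\pi_3$. The analytic theory of $L(\Pi,s)$ goes back to Garrett \cite{Garrett} and to Piatetski-Shapiro and Rallis \cite{PSR}. We keep $\pi_1$ and $\pi_2$ fixed, while $\pi_3$ varies with bounded archimedean parameters and with finite conductor $\mathcal N$ of norm $N$. The convexity bound for $L(\Pi,1/2)$ is then $N^{1+\epsilon}$.

Venkatesh's method \cite{Ven} for improving on it rests on an identity of the shape
\[
\Big|\int f_1f_2f_3\Big|^2=C\,\frac{L^S(\Pi,1/2)}{L^S(\Pi,\Ad,1)}\prod_{v\in S}I_v,
\]
proved in general by Ichino \cite{Ichino}, where $I_v$ is the integral of a product of three matrix coefficients. One bounds the period from above and the $I_v$ from below. With Woodbury's local computations \cite{Wood}, this gave
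\begin{equation}\label{hubound}
L(\Pi,1/2)\ll N^{1-1/12}
\end{equation}
for prime level, under restrictions on the central characters and the local signs. Hu \cite[Theorem 5.3]{Hu} proved \eqref{hubound} with no restriction on the level, the characters or the signs.

Most of Hu's work concerns $I_v$. He uses explicit Whittaker functions of ramified principal series, the action of the Weyl element on supercuspidal Kirillov models, and the conductors of twists, and then goes through the possible types of the representations. The later hybrid bounds of Hu, Michel and Nelson \cite{HMN} also depend on explicit Whittaker functions of newforms. We show that \eqref{hubound} needs none of these computations. In the same generality, Theorem \ref{main} gives
\begin{equation}\label{ourbound}
L(\Pi,1/2)\ll N^{1-25/192+\epsilon}.
\end{equation}
For comparison, Hu's argument saves $225/2624$. For trivial central characters and coprime levels, Miao \cite{Miao} obtains that saving by spectral reciprocity, and obtains $25/192$ when $\pi_1,\pi_2$ are tempered.

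Section 2 states the standard results that we quote. Section 3 bounds the period. The method there is Venkatesh's, with the amplifier of \cite{DFI}. The better exponent comes from the familiar device of using the Rankin--Selberg bound on average.

The main simplification is in Section 4. Let $c$ be the level of $\pi_{3,v}$. If $\pi_{1,v}$ and $\pi_{2,v}$ are unramified, then $I_v$ is a sum over paths of length $c$ in a tree. For $c\ge2$, the vanishing of the traces of a newform reduces this sum to one term. At the finitely many other places we do not take newforms in $\pi_{1,v}$ and $\pi_{2,v}$. We take Kirillov functions supported on the units. For large $c$ the product of their matrix coefficients is then an explicit compactly supported function, the same for all $\pi_{1,v},\pi_{2,v}$, and
\[
I_v=\Big(\frac{q}{q-1}\Big)^2\frac{1}{(q+1)q^{c-1}}
\]
follows at once. Hu's formula for newforms at these places is not needed, and we do not reprove it.

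Several ingredients have precedents. The test vector in the unramified case was suggested by Gross and Prasad \cite{GP}. Its nonvanishing was proved by Dimitrov and Nyssen \cite{DN}, who picture it on the tree following Prasad, and its value is due to Woodbury and Hu. Michel and Venkatesh \cite[\S3.6]{MV} choose test vectors in the Kirillov model when one representation is a principal series. Our kernel \eqref{kernel} is akin to Nelson's newform projector \cite{Nel}. Lemma \ref{support} is a quantitative case of the principle of Jacquet and Casselman that Jacquet modules govern matrix coefficients at infinity.

Section 5 completes the proof. As in \cite{Wood} and \cite{Hu}, the places where $\pi_3$ stays bounded are treated by compactness, so the implied constant is not explicit.

\section{Notation and preliminary results}

\subsection{Basic notation}
The number $\epsilon>0$ is arbitrarily small and may change from line to line. Write
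\[
n(x)=\zxz1x01,\qquad \bar n(z)=\zxz10z1,\qquad a(y)=\zxz y001 .
\]
At a place $v$, let $|\cdot|$ be the normalized absolute value and $K_v$ the standard maximal compact subgroup of $\GL_2(\F_v)$. For $g=(g_{ij})$ put $\|g\|=\max|g_{ij}|$ and $H(g)=\|g\|^2/|\det g|$.

At a finite place, $O$, $\p$, $\varpi$ and $q$ are the ring of integers, its maximal ideal, a uniformizer and the order of the residue field. Let $K_0(c)\subset K_v$ be defined by $g_{21}\in\p^c$, and let $K(m)=1+\varpi^mM_2(O)$ for $m\geq1$. We give volume $1$ to $O$, to $O^*$ and to the image of $K_v$ in $\PGL_2(\F_v)$.

The Bruhat--Tits tree has vertex set $\GL_2(\F_v)/\F_v^*K_v$ and distance $d$. Let $\xi_j$ be the class of $a(\varpi^{-j})$. Paths are oriented and do not backtrack. The group acts transitively on paths of length $c$, and $(\xi_0,\dots,\xi_c)$ has stabilizer $\F_v^*K_0(c)$.

Set
\[
\alpha=\frac7{64},\qquad \delta=\frac{1-2\alpha}{6}=\frac{25}{192}.
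\]
An irreducible unitary representation of $\GL_2(\F_v)$ is \emph{$\alpha$-tempered} if it is tempered, or is a principal series $\pi(\mu|\cdot|^s,\mu|\cdot|^{-s})$ with $\mu$ unitary and $0<s\le\alpha$. All local components of unitary cuspidal representations are $\alpha$-tempered \cite{KS,BB}.

\subsection{Integral representation of the central value}
Let $\D$ be a quaternion algebra over $\F$ for which the Jacquet--Langlands transfers $\pi_i^\D$ exist. Give $X=\A^*\D^*(\F)\backslash\D^*(\A)$ volume $1$. For $f_i\in\pi_i^\D$ and $u_i\in\pi_{i,v}^\D$ put
\[
P(f_1,f_2,f_3)=\int_Xf_1f_2f_3,\qquad
I_v(u_1,u_2,u_3)=\int_{\F_v^*\backslash\D^*(\F_v)}\prod_{i=1}^3\ip{gu_i}{u_i}\,dg .
\]
The second integral converges absolutely by \eqref{decay} below. L-functions are taken without their archimedean factors, and a superscript $S$ removes the factors in $S$.

\begin{theo}[Harris--Kudla \cite{HK}]\label{HK}
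If $L(\Pi,1/2)\ne0$, then $P$ is not identically zero for some such $\D$.
\end{theo}

\begin{theo}[Ichino \cite{Ichino}]\label{ichino}
Let $f_i=\otimes f_{i,v}\in\pi_i^\D$ be unit vectors with unit local components. Let $S$ be a finite set of places, containing the archimedean ones, outside which $\D$ is split and the $f_{i,v}$ are spherical. Then
\[
|P(f_1,f_2,f_3)|^2=C_\D\,\frac{\zeta_\F^S(2)^2L^S(\Pi,1/2)}{\prod_iL^S(\pi_i,\Ad,1)}\prod_{v\in S}I_v(f_{1,v},f_{2,v},f_{3,v}),
\]
where $C_\D>0$ depends only on $\D$ and the measures.
\end{theo}

We shall take $S=\Sigma\cup\{v\mid\mathcal N\}$ with $\Sigma$ fixed, so that $C^{\#S}\ll N^\epsilon$ for any constant $C$. At a finite place the inverse roots of $L_v(\Pi,s)$ have size at most $q^{3\alpha}$, and those of $L_v(\pi_i,\Ad,s)$ at most $q^{2\alpha}$. Hence $L_v(\Pi,1/2)$ and $L_v(\pi_i,\Ad,1)^{-1}$ are bounded by absolute constants. For bounded archimedean parameters one also has the standard estimate $L(\pi_3,\Ad,1)\ll N^\epsilon$ (see \cite{Iw,Mol} and \cite[\S2.2]{HMN}). Theorem \ref{ichino} therefore gives
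\begin{equation}\label{reduction}
|L(\Pi,1/2)|\prod_{v\in S}|I_v(f_{1,v},f_{2,v},f_{3,v})|\ll N^\epsilon|P(f_1,f_2,f_3)|^2 .
\end{equation}

\subsection{Bounds for matrix coefficients}
Smooth vectors in an $\alpha$-tempered representation satisfy
\begin{equation}\label{decay}
|\ip{gu}{u'}|\ll_{v,\epsilon}\mathcal S(u)\mathcal S(u')H(g)^{\alpha-1/2+\epsilon};
\end{equation}
see \cite{CHH}, \cite[Lemma 9.1]{Ven} and \cite[\S2.5]{MV}. Here $\mathcal S$ is a Sobolev norm of fixed order if $v$ is archimedean, and $\mathcal S(u)=[K_v:\mathrm{Stab}_{K_v}(u)]^{1/2}\|u\|$ if $v$ is finite. The function $H^{-1-\epsilon}$ is integrable on $\PGL_2(\F_v)$, and $3(1/2-\alpha)>1$.

Suppose that $v$ is finite and the representation is unramified, with unit spherical vector $u$, central character $\omega$ and normalized Hecke eigenvalue $\lambda$. The $K_v$-average of $gu$ is $\ip{gu}{u}u$. Macdonald's formula \cite[\S4.6]{Bump} for $\phi(r)=\ip{a(\varpi^r)u}{u}$, $r\ge0$, gives
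\begin{equation}\label{sph}
|\phi(r)|\le(r+1)q^{r(\alpha-1/2)},\qquad \phi(1)=\frac{q^{1/2}\lambda}{q+1},
\end{equation}
as well as $(q+1)\phi(1)^2-q\phi(2)=\omega(\varpi)$. The last relation implies that
\begin{equation}\label{large}
|\phi(r)|\ge\tfrac12q^{-r/2}\quad\text{for $r=1$ or for $r=2$.}
\end{equation}

Regard a Hecke character $\chi$ with $\chi^2=1$ as a function on $X$ through the reduced norm. Let $L_0^2(X)$ be the orthogonal complement of all these functions. By the spectral decomposition \cite{GJ} and the Jacquet--Langlands correspondence \cite{JL}, it is made up of transfers of cuspidal representations and, if $\D$ is split, of unitary Eisenstein series. So at any place where $\D$ splits, $L_0^2(X)$ is a direct integral of $\alpha$-tempered representations.

\subsection{Newforms and the Kirillov model}
Let $\pi$ be an $\alpha$-tempered representation with central character $\omega$, and let $\psi$ be a nontrivial additive character. The Kirillov model realizes the smooth vectors of $\pi$ as functions on $\F_v^*$, with
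\begin{equation}\label{kirillov}
(n(x)a(y)u)(t)=\psi(xt)u(ty),\qquad \ip u{u'}=\int u(t)\overline{u'(t)}\,d^*t .
\end{equation}
It contains $C_c^\infty(\F_v^*)$ \cite{JL,JS}. At finite places we take $\psi$ of conductor $O$.

Let $v$ be finite. The level $c$ of $\pi$ is the least integer for which a nonzero vector transforms under $K_0(c)$ by $\omega(g_{22})$; for $c=0$ this means a spherical vector. That vector $u$, the newform, is unique up to scalars \cite{Cas}. If $c\ge2$ and $\omega$ is trivial on $1+\p^{c-1}$, then
\begin{equation}\label{trace}
\int_{\p^{c-1}}\bar n(z)u\,dz=0,\qquad \int_{\p^{-1}}n(x)u\,dx=0 .
\end{equation}
Indeed,
\[
K_0(c-1)=\bar n(\p^{c-1})K_0(c),\qquad a(\varpi)^{-1}K_0(c-1)a(\varpi)=n(\p^{-1})K_0(c).
\]
The two integrals transform under these two groups by $\omega(g_{22})$, so they vanish by the minimality of $c$.

\section{Upper bound for the global period}

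Fix $\D$ and a finite set $\Sigma$ of places, containing the archimedean ones, outside which $\D$ is split. Fix factorizable unit vectors $f_1\in\pi_1^\D$ and $f_2\in\pi_2^\D$ that are spherical outside $\Sigma$. They are bounded functions. Put $S=\Sigma\cup\{v\mid\mathcal N\}$, and let $c_v$ be the level of $\pi_{3,v}$. Let $T$ be a set of places dividing $\mathcal N$ at which $\D$ splits, such that
\begin{equation}\label{Tlarge}
\prod_{v\in T}q_v^{c_v}\gg N .
\end{equation}
Define
\[
w_v=\zxz01{\varpi_v^{c_v}}0,\qquad w_T=\prod_{v\in T}w_v .
\]
In this section implied constants may depend on the fixed data and on the constant in \eqref{Tlarge}.

\begin{prop}\label{global}
Every unit vector $f_3\in\pi_3^\D$ that is spherical outside $S$ satisfies
\[
|P(f_1,w_Tf_2,f_3)|^2\ll N^{-\delta+\epsilon}.
\]
\end{prop}

\begin{proof}
Put $\Psi=f_1\cdot w_Tf_2$, $P=\int_X\Psi f_3$ and $E=N^{\alpha-1/2+\epsilon}$. Since $\Psi$ is uniformly bounded, we may assume that $N$ is large. We first show that
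\begin{equation}\label{corr}
|\ip{g\Psi}{\Psi}|\ll|\ip{gf_1}{f_1}\ip{gf_2}{f_2}|+E,
\end{equation}
uniformly for $g\in\D^*(\A)$ with trivial components in $S$.

For $v\in T$ let $e_v$ be the average over the subgroup of $K_v$ that fixes $f_1$ and $f_2$. If $v\notin\Sigma$, the norm of $e_vw_ve_v$ on $L_0^2(X)$ is at most $(c_v+1)q_v^{c_v(\alpha-1/2)}$, by \eqref{sph}. If $v\in\Sigma$, it is $O(q_v^{c_v(\alpha-1/2+\epsilon)})$, by \eqref{decay}. By the divisor bound, the product of these operators has norm $O(E)$. The functions $h_i=gf_i\cdot\overline{f_i}$ on $X$ are uniformly bounded and are fixed by each $e_v$. As $g$ commutes with $w_T$,
\[
\ip{g\Psi}{\Psi}=\int_Xh_1\cdot w_Th_2=\sum_{\chi^2=1}\chi(w_T)\ip{gf_1}{\chi f_1}\ip{gf_2}{\chi f_2}+O(E).
\]
A term vanishes unless $\pi_1\otimes\chi\cong\pi_1$. This forces $\chi$ to be unramified outside $\Sigma$, which leaves $O(1)$ characters. For these, $\chi f_i$ is spherical outside $\Sigma$, so $\ip{gf_i}{\chi f_i}=\ip{gf_i}{f_i}\ip{f_i}{\chi f_i}$. This proves \eqref{corr}.

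Now let $Y=N^\delta$, and note that $\#S\ll\log N$. By the prime ideal theorem and \eqref{large}, there are $r\in\{1,2\}$ and a set $\mathcal L$ of $M\asymp Y/\log Y$ places $\ell\notin S$ with $Y\le q_\ell\le2Y$ such that $g_\ell=a(\varpi_\ell^r)$ satisfies $|\ip{g_\ell f_3}{f_3}|\gg Y^{-r/2}$. Put
\[
\Psi_\ell=\int_{K_\ell}kg_\ell\Psi\,dk .
\]
Both $\Psi$ and $f_3$ are spherical at $\ell$, so $\int_X\Psi_\ell f_3=\ip{g_\ell^{-1}f_3}{f_3}P$. Summing over $\ell$ with suitable coefficients of modulus one and applying Cauchy--Schwarz, we get
\begin{equation}\label{CS}
M^2Y^{-r}|P|^2\ll\sum_{\ell,\ell'\in\mathcal L}|\ip{\Psi_\ell}{\Psi_{\ell'}}| .
\end{equation}

A diagonal term equals $\int_{K_\ell}\ip{g_\ell^{-1}kg_\ell\Psi}{\Psi}dk$. The vertex $kg_\ell\xi_0$ is uniformly distributed on the sphere of radius $r$ about $\xi_0$. Its distance from $g_\ell\xi_0$ is $2j$ for some $0\le j\le r$, and each $j$ has probability at most $q_\ell^{j-r}$. By \eqref{corr} and \eqref{sph},
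\[
\|\Psi_\ell\|^2\ll E+\sum_{j=0}^rY^{j-r}Y^{-2j(1-2\alpha)}\ll E+Y^{-r}.
\]

An off-diagonal term equals $|\ip{g_{\ell'}^{-1}g_\ell\Psi}{\Psi}|$. By \eqref{corr} it is $O(E+b_\ell b_{\ell'})$, where $b_\ell=|\ip{g_\ell f_1}{f_1}\ip{g_\ell f_2}{f_2}|$. We have
\[
\sum_{\ell\in\mathcal L}b_\ell\ll Y^{(1-r)/2+\epsilon}.
\]
For $r=2$ this holds because $b_\ell\ll Y^{4\alpha-2}$ and $4\alpha<1/2$. For $r=1$ it follows from \eqref{sph} and the Rankin--Selberg estimate $\sum_{\ell\in\mathcal L}|\lambda_i(\ell)|^2\ll Y^{1+\epsilon}$ for the Hecke eigenvalues of the fixed representations $\pi_1,\pi_2$ \cite{JS}.

The right side of \eqref{CS} is thus $O(M^2E+Y^{1-r+\epsilon})$. Hence
\[
|P|^2\ll Y^2E+Y^{-1+\epsilon}\ll N^{-\delta+\epsilon}.\qedhere
\]
\end{proof}

\section{The local integrals}

This section is local, and $v$ is dropped from the notation. The $\pi_i$ are $\alpha$-tempered representations of $\GL_2(\F)$ satisfying \eqref{central}.

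\begin{theo}\label{local}
Let $\F$ be non-archimedean. Let $\pi_3$ have level $c\ge1$ and unit newform $u_3$, and put $w=\left(\begin{smallmatrix}0&1\\ \varpi^c&0\end{smallmatrix}\right)$.
\begin{enumerate}
\item If $\pi_1,\pi_2$ are unramified, with unit spherical vectors $u_1,u_2$, then
\[
I(u_1,wu_2,u_3)=\frac{1+O(q^{2\alpha-1})}{(q+1)q^{c-1}},
\]
with an absolute implied constant.
\item For arbitrary $\pi_1,\pi_2$, take $u_1=\one_{O^*}$ and $u_2=\omega_2\one_{O^*}$ in their Kirillov models. Choose $m\ge1$ such that $K(m)$ fixes both. If $c>2m$, then
\[
I(u_1,wu_2,u_3)=\Big(\frac q{q-1}\Big)^2\frac1{(q+1)q^{c-1}} .
\]
\end{enumerate}
\end{theo}

We prove the two parts in turn, and then treat bounded families of principal series.

\subsection{Two unramified representations}
Twisting the $\pi_i$ by unramified unitary characters with product $1$ does not change the integrand. So we may assume that all central characters are trivial.

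Let $\xi=(\xi_0,\dots,\xi_c)$. For a path $\eta=g\xi=(\eta_0,\dots,\eta_c)$ put $u_\eta=gu_3$ and $\Phi(\eta)=\ip{u_\eta}{u_3}$. Since $w\xi_0=\xi_c$ and $[K:K_0(c)]=(q+1)q^{c-1}$,
\begin{equation}\label{pathsum}
(q+1)q^{c-1}I(u_1,wu_2,u_3)=\sum_\eta\phi_1(d(\xi_0,\eta_0))\,\phi_2(d(\xi_c,\eta_c))\,\Phi(\eta),
\end{equation}
where $\phi_i$ is the spherical function of $\pi_i$.

If we sum $u_\eta$ over one endpoint of $\eta$, keeping the other vertices fixed, we get a vector fixed by the stabilizer of a path of length $c-1$. Such a vector is zero, because $\pi_3$ has level $c$. Thus
\begin{equation}\label{harmonic}
\sum_{\eta_0}\Phi(\eta)=0,\qquad\sum_{\eta_c}\Phi(\eta)=0 .
\end{equation}

Suppose that $c\ge2$. Group the paths in \eqref{pathsum} according to $(\eta_1,\dots,\eta_{c-1})$. In each of these finite groups write
\begin{align*}
\phi_1(d(\xi_0,\eta_0))&=A_1+\Delta_1,& A_1&=\phi_1(d(\xi_0,\eta_1)+1),\\
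\phi_2(d(\xi_c,\eta_c))&=A_2+\Delta_2,& A_2&=\phi_2(d(\xi_c,\eta_{c-1})+1).
\end{align*}
The term $A_1(A_2+\Delta_2)$ does not involve $\eta_0$, and $\Delta_1A_2$ does not involve $\eta_c$. By \eqref{harmonic}, only $\Delta_1\Delta_2$ contributes.

Now $\Delta_1=0$ unless the step from $\eta_1$ to $\eta_0$ points towards $\xi_0$. Likewise $\Delta_2=0$ unless the step from $\eta_{c-1}$ to $\eta_c$ points towards $\xi_c$. If both conditions hold, the walk from $\xi_0$ to $\eta_0$, along $\eta$, and on to $\xi_c$ does not backtrack. It is therefore the path $\xi$, and comparing lengths gives $\eta=\xi$. So \eqref{pathsum} equals
\[
(1-\phi_1(2))(1-\phi_2(2)),
\]
which is $1+O(q^{2\alpha-1})$ by \eqref{sph}.

Suppose that $c=1$, so that the paths are oriented edges. The element $w$ reverses $\xi$, and $wu_3=\pm u_3$ by the uniqueness of the newform. Hence $|\Phi|$ does not depend on orientation. Measure distances between edges at their midpoints. At any vertex, the $q$ edges leading away from $\xi$ lie in one orbit of the stabilizer of $\xi$. So \eqref{harmonic} and induction give $|\Phi(\eta)|=q^{-r}$ at distance $r$ from $\xi$.

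For $r\ge1$ there are $4q^r$ oriented edges at distance $r$, and each has $d(\xi_0,\eta_0)+d(\xi_1,\eta_1)=2r$. The term $\eta=\xi$ of \eqref{pathsum} is $1$. By \eqref{sph}, the reverse of $\xi$ and the remaining edges contribute at most
\[
4q^{2\alpha-1}+4\sum_{r\ge1}(r+1)^2q^{r(2\alpha-1)}\ll q^{2\alpha-1}.
\]
This proves part (1). \qed

\subsection{Joint ramification}
We need one fact about the support of a matrix coefficient.

\begin{lem}\label{support}
Let $m\ge1$, and let $u$ be a $K(m)$-fixed vector in a unitary representation, with $\int_{\p^{-1}}n(x)u\,dx=0$. If $\ip{gu}{u}\ne0$, then
\[
\max(|g_{12}|,|g_{22}|)\le q^m\max(|g_{11}|,|g_{21}|).
\]
\end{lem}

\begin{proof}
If $\det h=\det g$ and $\|h-g\|\le q^{-m}\|g\|$, then $h\in K(m)gK(m)$. Indeed, $K(m)$ is normal in $K$, so the Cartan decomposition reduces this to $g=\mathrm{diag}(1,b)$ with $|b|\le1$. In that case $h_{11}-1$, $h_{12}$ and $h_{21}$ lie in $\p^m$, and
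\[
h=\bar n(h_{21}/h_{11})\,\mathrm{diag}(h_{11},h_{11}^{-1})\;g\;n(h_{12}/h_{11}).
\]
If the asserted inequality fails, the first column of $g$ has size at most $q^{-m-1}\|g\|$. We may then take $h=gn(x)$ for any $x\in\p^{-1}$, and obtain $\ip{gu}{u}=\ip{gn(x)u}{u}$. Averaging over $x$ gives $\ip{gu}{u}=0$.
\end{proof}

Let $u_1,u_2$ be as in part (2). By \eqref{kirillov} they are unit vectors satisfying the hypotheses of the lemma, and for $i=1,2$
\[
\ip{n(x)u_i}{u_i}=R(x),\qquad R=\frac q{q-1}\one_O-\frac1{q-1}\one_{\p^{-1}} .
\]
We claim that for every $g=n(x)a(y)\bar n(z)$,
\begin{equation}\label{kernel}
\ip{gu_1}{u_1}\ip{gwu_2}{wu_2}=R(x)\,\one_{O^*}(y)\,R(\varpi^{-c}z).
\end{equation}

First let $z\in\p^m$. Then $\bar n(z)$ fixes $u_1$, so the first factor is $R(x)\one_{O^*}(y)$. We may therefore assume that $x\in\p^{-1}$ and $y\in O^*$. In
\[
w^{-1}gw=\bar n(\varpi^cx)\,\mathrm{diag}(1,y)\,n(\varpi^{-c}z)
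\]
the first two matrices then fix $u_2$. So the second factor is $R(\varpi^{-c}z)$, as claimed.

Now let $z\notin\p^m$, so that the right side of \eqref{kernel} vanishes. Suppose that the left side does not. Apply Lemma \ref{support} to
\[
g=\zxz{g_{11}}xz1\qquad\text{and}\qquad w^{-1}gw=\zxz1{\varpi^{-c}z}{\varpi^cx}{g_{11}} .
\]
With $Q=\max(|g_{11}|,q^c|z|)$, it gives $|x|\le q^mQ$ and $Q\le q^m\max(1,q^{-c}|x|)$. Hence $Q\le\max(q^m,q^{2m-c}Q)$. As $c>2m$, this forces $Q\le q^m$. Then $|z|\le q^{m-c}<q^{-m}$, a contradiction. This proves \eqref{kernel}.

The matrices $n(x)a(y)\bar n(z)$ fill $\PGL_2(\F)$ up to a null set, and
\[
dg=\frac q{q+1}\,|y|^{-1}dx\,d^*y\,dz ,
\]
the constant being fixed by the volume $1/(q+1)$ of $K_0(1)$. The character $\omega_3=(\omega_1\omega_2)^{-1}$ is trivial on $1+\p^m$, so \eqref{trace} applies to $u_3$. It gives
\[
\int R(\varpi^{-c}z)\bar n(z)u_3\,dz=\frac{q^{1-c}}{q-1}u_3,\qquad
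\int R(x)n(x)u_3\,dx=\frac q{q-1}u_3 .
\]
Also $a(y)u_3=u_3$ for $y\in O^*$. Integrating \eqref{kernel} against $\ip{gu_3}{u_3}$ thus gives
\[
I(u_1,wu_2,u_3)=\frac q{q+1}\cdot\frac q{q-1}\cdot\frac{q^{1-c}}{q-1},
\]
which is part (2). \qed

\subsection{Bounded principal series}
Here $\F$ may be archimedean. Fix unitary characters $\mu_1,\mu_2$ with $\omega_1\omega_2\mu_1\mu_2=1$, and consider one of the families
\begin{equation}\label{family}
\sigma_s=\pi(\mu_1|\cdot|^s,\mu_2|\cdot|^{-s}),\qquad s\in i\R,\quad\text{or}\quad s\in[0,\alpha]\text{ with }\mu_1=\mu_2 .
\end{equation}
The next lemma is a qualitative form of the relation between $I$ and Rankin--Selberg integrals in \cite[Lemma 3.4.2]{MV} and \cite[\S5]{Hsieh}. We prove it directly.

\begin{lem}\label{bounded}
For each parameter $s_0$ of the family there are $K$-finite unit vectors $u_1\in\pi_1$ and $u_2\in\pi_2$, independent of $s$, and $K$-finite unit vectors $\varphi_s\in\sigma_s$, such that $|I(u_1,u_2,\varphi_s)|\gg1$ for $s$ near $s_0$.
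\end{lem}

\begin{proof}
Realize the $\sigma_s$ on a common space of functions on $K$. For imaginary $s$ the invariant inner product is that of $L^2(K)$. For real $s$ it is given by the normalized intertwining operator, which acts on each $K$-type by a positive scalar continuous in $s$. For fixed $K$-finite vectors the norms are therefore continuous in $s$. So is $I$, by \eqref{decay} and dominated convergence. It remains to show that $I$ is not identically zero for $\sigma_{s_0}=\pi(\chi_1,\chi_2)$.

Suppose that it is, and put $\Phi(g)=\ip{gu_1}{u_1}\ip{gu_2}{u_2}$. By polarization, $\Phi$ integrates to zero against every matrix coefficient $\int_K\varphi(kg)\varphi'(k)\,dk$ with $K$-finite $\varphi\in\pi(\chi_1,\chi_2)$ and $\varphi'\in\pi(\chi_1^{-1},\chi_2^{-1})$. By \eqref{decay} and density, this holds for all smooth $u_1,u_2$. In Iwasawa coordinates it reads
\[
\int_K\int_K\varphi'(k)\varphi(k')J(k,k')\,dk\,dk'=0,
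\]
where
\[
J(k,k')=\int_{\F^*}\int_\F\Phi(k^{-1}n(x)a(y)k')\,\chi_1(y)|y|^{-1/2}\,dx\,d^*y .
\]
By \eqref{decay} the integrand is $O(|\chi_1(y)||y|^{1/4}\max(1,|x|,|y|)^{-3/2})$. This is integrable because $\alpha<1/4$, so $J$ is continuous. Under left translation of either variable by upper triangular elements of $K$, the function $\overline J$ transforms like $\varphi'\otimes\varphi$. These products span a dense subspace of the $L^2$-functions with that transformation law. Hence $J=0$.

On the other hand, let $W\ge0$ be a nonzero smooth function supported near $1$. Take $u_1(t)=W(t)$ and $u_2(t)=W(-t)$ in the Kirillov models. Then
\[
\Phi(n(x)a(y))=\Big|\int\psi(xt)W(ty)W(t)\,d^*t\Big|^2 .
\]
This is nonnegative and is positive at the identity. If the support of $W$ is small enough, it vanishes unless $\operatorname{Re}\chi_1(y)>0$. So $\operatorname{Re}J(1,1)>0$, a contradiction.
\end{proof}

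\section{Conclusion}

We return to the global setting. Choose an absolute constant $q_0$ such that the numerator in Theorem \ref{local}(1) has modulus at least $1/2$ for $q\ge q_0$. Let $\Sigma$ consist of the archimedean places, the places where $\pi_1$ or $\pi_2$ ramifies, and the places with $q<q_0$. As before, $S=\Sigma\cup\{v\mid\mathcal N\}$.

\begin{prop}\label{lower}
Take a sequence of representations $\pi_3$ satisfying \eqref{central}, with bounded archimedean parameters and with $L(\Pi,1/2)\ne0$. Along a subsequence, there are fixed $\D,f_1,f_2$ and varying $T,f_3$ as in Section 3, with $f_3$ factorizable, such that the local integrals of $(f_1,w_Tf_2,f_3)$ satisfy
\[
\prod_{v\in S}|I_v|\gg N^{-1-\epsilon}.
\]
\end{prop}

\begin{proof}
For each $\pi_3$ take $\D$ from Theorem \ref{HK}. It splits outside $\Sigma$, since $\pi_1^\D$ exists. There are finitely many such algebras, so we may assume that $\D$ is constant. After passing to a further subsequence, we can assign each $v\in\Sigma$ to one of three cases:
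\begin{enumerate}
\item[(a)] $\pi_{3,v}^\D$ is constant;
\item[(b)] $\D$ splits at $v$, and $\pi_{3,v}=\sigma_s$ in a fixed family \eqref{family}, with $s$ convergent;
\item[(c)] $\D$ splits at $v$, the place $v$ is finite, and $c_v\to\infty$.
\end{enumerate}
To see this, suppose first that $\D$ ramifies at $v$. Since $P\ne0$, the dual of $\pi_{3,v}^\D$ occurs in the fixed finite-dimensional representation $\pi_{1,v}^\D\otimes\pi_{2,v}^\D$. So we can arrange (a). If $\D$ splits at $v$ and (c) cannot be arranged, then $\pi_{3,v}$ has bounded level or bounded archimedean parameter. Its central character is fixed. Such representations comprise finitely many discrete series and compact pieces of finitely many families \eqref{family}. So we can arrange (a) or (b).

We now choose the local unit vectors, discarding finitely many terms of the sequence where necessary. In case (a), apply Theorem \ref{ichino} to one nonzero period of factorizable vectors. This gives three local vectors with $I_v\ne0$, which we use for the whole sequence. In case (b) use Lemma \ref{bounded}, and in case (c) use Theorem \ref{local}(2). Outside $\Sigma$ use newforms. The resulting $f_1$ and $f_2$ do not depend on $\pi_3$.

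Let $T$ consist of the places in case (c) and the places outside $\Sigma$ that divide $\mathcal N$. Then \eqref{Tlarge} holds, because $c_v$ is bounded in cases (a) and (b). We have $|I_v|\gg1$ for $v\in S\setminus T$. For $v\in T$, Theorem \ref{local} gives $|I_v|\ge\frac14q_v^{-c_v}$. Since $4^{\#T}\ll N^\epsilon$, the proposition follows.
\end{proof}

\begin{theo}\label{main}
Let $\pi_1,\pi_2$ be fixed unitary cuspidal automorphic representations of $\GL_2$ over a number field $\F$. Let $\pi_3$ range over the unitary cuspidal automorphic representations with $\omega_1\omega_2\omega_3=1$ whose archimedean parameters lie in a fixed bounded set. Write $N$ for the norm of the finite conductor of $\pi_3$. Then, for every $\epsilon>0$,
\[
L(\pi_1\otimes\pi_2\otimes\pi_3,1/2)\ll N^{1-25/192+\epsilon},
\]
with a constant depending only on $\epsilon$, $\F$, $\pi_1$, $\pi_2$ and the bounded set. In particular,
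\[
L(\pi_1\otimes\pi_2\otimes\pi_3,1/2)\ll N^{1-1/12}.
\]
\end{theo}

\begin{proof}
Otherwise there are $\epsilon_0>0$ and a sequence of $\pi_3$, with nonzero central values, along which $|L(\Pi,1/2)|/N^{1-\delta+\epsilon_0}\to\infty$. Pass to the subsequence given by Proposition \ref{lower}. Along it, \eqref{reduction} and Proposition \ref{global} give
\[
|L(\Pi,1/2)|\ll N^{1+\epsilon}|P(f_1,w_Tf_2,f_3)|^2\ll N^{1-\delta+\epsilon}
\]
for every $\epsilon>0$. This is a contradiction.
\end{proof}

\begin{rem}
The archimedean factors of $L(\Pi,s)$ at $s=1/2$ are bounded on our family, because $3\alpha<1/2$. So the theorem also holds for the completed L-function.
\end{rem}

\end{document}
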